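\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\hH}{\widehat H}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Conjecture $\cO$ for complete intersections in flag varieties]
{On Conjecture $\cO$ for complete intersections in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

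\begin{abstract}
Conjecture $\cO$ of Galkin--Golyshev--Iritani is proved for Fano complete
intersections in flag varieties $G/P$, with no restriction on the Lie type,
the Picard number or the index. We also determine when its conclusion holds
for all positive values of the ambient quantum parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a Fano manifold $F$, write $H(F)$ for its even cohomology with complex
coefficients, and $\star_\one$ for the small quantum product with all quantum
parameters equal to $1$. Let $T(F)$ be the spectral radius of the operator
$(c_1(F)\star_\one)$ on $H(F)$. The following prediction is due to
Galkin--Golyshev--Iritani \cite{GGI}.

\begin{conjecture}[Conjecture $\cO$]
The operator $(c_1(F)\star_\one)$ has \emph{Property $\cO$}, that is:
\begin{enumerate}
\item $T(F)$ is a simple root of its characteristic polynomial;
\item every eigenvalue $u$ of modulus $T(F)$ satisfies $u^\rho=T(F)^\rho$,
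where $\rho$ is the Fano index of $F$.
\end{enumerate}
\end{conjecture}

The conjecture holds for flag varieties \cite{CL}, odd symplectic
Grassmannians \cite{LMS} and del Pezzo surfaces \cite{HKLY}. Ke \cite{Ke}
proved it for Fano complete intersections in projective spaces (see also
\cite{GI,SS}), and suggested studying complete intersections in homogeneous
spaces. The conjecture is now known to fail in general, already for some toric
manifolds of Picard number two \cite{GHIKLS}. The same examples show that
neither of Conjecture $\cO$ and Gamma conjecture I implies the other.

Let $X=G/P$ with $G$ semisimple. Let $H_1,\dots,H_s$ be its Schubert divisor
classes and $\beta_1,\dots,\beta_s$ the dual curve classes. Write
\[
c_1(X)=\sum_i r_iH_i,\qquad L_j=\sum_i d_{ij}H_i\quad(1\le j\le c),\qquad
\rho_i=r_i-\sum_jd_{ij},
\]
where the $L_j$ are nonzero effective classes, so that $d_{ij}\ge0$. A
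\emph{Fano complete intersection} in $X$ is a smooth complete intersection $Y$
of divisors of classes $L_1,\dots,L_c$, with $\dim Y\geq1$, such that
$c_1(X)-\sum L_j$ is ample, i.e.\ all $\rho_i\ge1$. The $L_j$ need not be
ample. For $s=1$ the condition just says that $Y$ is Fano. For $s>1$, we do
not treat those $Y$ which are Fano although some $\rho_i\le0$.

\begin{theorem}\label{main}
Every Fano complete intersection in a flag variety $G/P$ satisfies
Conjecture $\cO$.
\end{theorem}

For $Q\in\bC^s$, let $\star_Q$ be the quantum product of $Y$ in which a curve
class $\beta$ has weight $Q^\beta=\prod Q_i^{H_i\cdot\beta}$. Let
$\pi_i:X\to X_i$ be the contraction of $\beta_i$. If $\pi_i$ embeds $Y$, then
$Y$ is a Fano complete intersection in the flag variety $X_i$ (see Section 5).
So the hypothesis of our second result can always be arranged.

\begin{theorem}\label{global}
Suppose that no $\pi_i$ embeds $Y$. Then $(c_1(Y)\star_Q)$ has Property $\cO$
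for every $Q\in\bR_{>0}^s$ if and only if no $\pi_i$ maps $Y$ birationally
onto its image.
\end{theorem}

The fibre $F_i$ of $\pi_i$ is a flag variety of Picard number one and index
$r_i$. The lines of class $\beta_i$ through a point sweep out a cone of
dimension $r_i-1$ and degree
\[
N_i=\langle H_i^{r_i-1},\pt\rangle^X_{0,\beta_i}
=\langle\tau_{r_i-2}(\pt)\rangle^X_{0,\beta_i}\ge1 .
\]
Put $I=\{i:\rho_i=1\}$. Set $w_i=N_i\prod_jd_{ij}!$ for $i\in I$, and $w_i=0$
otherwise. We call $i\in I$ \emph{birational} if $F_i$ is a projective space
and $d_{ij}\le1$ for all $j$. There are three cases: (i) $I$ is empty;
(ii) $I$ is nonempty and contains no birational index; (iii) $I$ contains a
birational index.

In all cases, the eigenvalues of $(c_1(Y)\star_Q)$ for $Q>0$ have the form
$\sum\rho_i(p_i-w_iQ_i)$ with $|p_i|\le p_i^*$, where $p^*$ is the positive
solution of a fixed point equation. The eigenvalue given by $p^*$ occurs and
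is simple. To see this we control the non-ambient classes by a residual
intersection on the space of lines, which replaces the genus-one computation
of \cite{Ke}. This settles the case (i).

The cases (ii) and (iii) are the main part of the paper. There the bound
$|p_i|\le p_i^*$ only confines the spectrum to a disc centred at
$-\sum w_iQ_i$. It yields a simple \emph{rightmost} eigenvalue, whereas
Property $\cO$ requires the smaller disc centred at $0$. The first statement
holds for all $Q>0$, and by Theorem \ref{global} the second does not. We prove
the second by a \emph{maximum principle}, modelled on comparison arguments for
Hamilton--Jacobi equations: we let $Q$ vary in $\bC^s$, and compare the real
parts of the eigenvalues with a test function. In the case (iii) we also need
estimates which are special to $Q=\one$. The outcome is
$T(Y)=\sum\rho_i(p_i^*-w_i)$. For $s=1$, with the index $i$ omitted, this reads
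\[
T(Y)=\rho\Big(\big(T(X)/r\big)^r\prod_jd_j^{d_j}\Big)^{1/\rho}-w .
\]

We use the Perron--Frobenius argument of Cheong--Li \cite{CL} and the quantum
Lefschetz theorem \cite{Kim,CG,Ir,Co}. Lemma \ref{ambient} is a form of the
known comparison of ambient quantum $D$-modules \cite{IMM}. For Picard number
one, a comparison of spectra due to Golyshev and Galkin--Iritani is reported in
\cite[Proposition 1.10]{GLLX} and the remarks after it. For Picard number two,
Hu--Ke--Li--Song \cite{HKLS} obtain the simple rightmost eigenvalue for Milnor
hypersurfaces.

Section 2 collects positivity properties of $X$ and constructs $p^*$. The case
(i) is proved in Section 3, the cases (ii) and (iii) in Section 4, and Theorem
\ref{global} in Section 5.

\section{The Perron point}

Let $QH(X)=H(X)[q_1,\dots,q_s]$ be the small quantum ring, with Schubert basis
$\{\sigma_u\}$ and dual Schubert basis $\{\sigma^u\}$. Degrees are complex
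degrees, and $\deg q_i=r_i$. Write $\phi\succeq\phi'$ if $\phi-\phi'$ is a
nonnegative combination of the $q^\gamma\sigma_u$. The structure constants of
$QH(X)$ are nonnegative integers, so such inequalities can be multiplied by
elements $\succeq0$. Powers written without $\star$ are cup powers.

Let $\varphi_i:X\to G/P_i$ be the morphism defined by $H_i$. The map
$(\pi_i,\varphi_i)$ is an embedding, so $X=X_i\times F_i$ when
$\dim G/P_i=\dim F_i$. In this case we say that $F_i$ \emph{is a factor} of
$X$. By the Kobayashi--Ochiai theorem, $\dim F_i\ge r_i-1$, with equality only
for a projective space, and $\dim F_i=r_i$ only for a quadric.

Let $S_{i,b}\in H^{2b}(X)$ be the coefficient of the monomial $q_i$ in
$H_i\star H_i^{r_i-1+b}$. Then $S_{i,0}=N_i$ (cf.\ \cite[Proposition
3.1]{CMP}), and induction on $n\ge0$ gives
\begin{equation}\label{power}
H_i^{\star(r_i+n)}\succeq H_i^{r_i+n}
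+q_i\sum_{b=0}^nS_{i,b}\star H_i^{\star(n-b)} .
\end{equation}

\begin{lemma}\label{segre}
If $F_i$ is not a projective space, then $S_{i,1}\succeq N_iH_i$. If $F_i$ is
a projective space, then $N_i=1$, $S_{i,1}=r_iH_i-c_1(T_{X/X_i})$, and
$S_{i,b}\ne0$ exactly for $0\le b\le\dim G/P_i-\dim F_i$.
\end{lemma}

\begin{proof}
A line of class $\beta_i$ which meets a fibre lies in it. So for the first
claim we may assume $X=F_i$. Let $o$ be the base point, $B\subset P$ a Borel
subgroup, and $P'\supset B$ the minimal parabolic subgroup such that
$\ell=P'o$ is the Schubert line. In $\overline M_{0,2}(X,\beta_i)$ we have
$\ev_1^{-1}(\ell)=P'\times^B\ev_1^{-1}(o)$. The coefficient of $H_i$ in
$S_{i,1}$ is the integral of $\ev_2^*H_i^{r_i}$ over this space. Each
component $C$ of the cone $\ev_2(\ev_1^{-1}(o))$ is a $P$-stable Schubert
variety of dimension $r_i-1<\dim X$. Since $P$ and $P'$ generate $G$, it is not
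$P'$-stable. So $P'C$ is a Schubert variety containing $C$ as a divisor, and
$\deg P'C\ge\deg C$ by the Chevalley formula. Summing over $C$ proves the claim.

If $F_i$ is a projective space, then two points of a fibre lie on a unique
line, so $S_{i,b}=\pi_i^*\pi_{i*}H_i^{r_i-1+b}$. These are the Segre classes of
the projective bundle $\pi_i$, which gives $N_i$ and $S_{i,1}$. They vanish
for $b>\dim G/P_i-\dim F_i$. For the other $b$, the map $\varphi_i$ is
generically finite on the preimage of a general $b$-dimensional complete
intersection of very ample divisors in $X_i$, because $(\pi_i,\varphi_i)$ is
an embedding. Hence $S_{i,b}\ne0$.
\end{proof}

For $m\in\bR_{>0}^s$, the matrix of $c_1(X)\star$ at $q=m$ in the Schubert
basis is nonnegative and irreducible \cite{CL}. Its Perron--Frobenius
eigenvalue is simple, so the corresponding left eigenvector, suitably
normalized, is a character $\eta_m:QH(X)\to\bC$. It satisfies $\eta_m(q)=m$ and
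$\eta_m(\sigma_u)>0$ for all $u$. Consequently $\eta_m(\sigma_u)$ is the
spectral radius of the nonnegative matrix $\sigma_u\star$ at $q=m$. Thus
$\eta_m(\sigma_u)$ is nondecreasing in $m$, extends continuously to
$m\in\bR^s_{\ge0}$, and is multiplied by $t^{\deg\sigma_u}$ when each $m_i$ is
multiplied by $t^{r_i}$. Every character $\chi$ of $QH(X)$ satisfies
\begin{equation}\label{dominate}
|\chi(\phi)|\le\eta_m(\phi)\quad\text{for }\phi\succeq0,
\quad\text{where }m_i=|\chi(q_i)|.
\end{equation}
Since a non-nilpotent integer matrix has spectral radius at least $1$, we also
have
\begin{equation}\label{atleastone}
\eta_m(\sigma_u)\ge1\quad\text{if all }m_i\ge1 .
\end{equation}

The next lemma combines the divisor axiom with a version of Kingman's
log-convexity of the spectral radius \cite{Ki}.

\begin{lemma}\label{entropy}
Let $m\in\bR_{\ge0}^s$, $m^*\in\bR_{>0}^s$, $x_i=\eta_m(H_i)$ and
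$x_i^*=\eta_{m^*}(H_i)$. Then $x_i>0$ if and only if $m_i>0$, and
\[
\sum_{x_i>0}x_i\Big(r_i\log\frac{x_i^*}{x_i}-\log\frac{m_i^*}{m_i}\Big)\ge0 .
\]
\end{lemma}

\begin{proof}
First let $m>0$. Write $H_i\star\sigma_u=\sum c_{i,u}^{v,\gamma}q^\gamma\sigma_v$
and $C=\sum_u\eta_m(\sigma^u)\eta_m(\sigma_u)$. Give the triple $(u,v,\gamma)$
the probability
\[
\eta_m(\sigma^u)\,c_{i,u}^{v,\gamma}\,m^\gamma\,\eta_m(\sigma_v)/(Cx_i),
\]
and denote the expectation by $\mathbb E_i$. By the Frobenius property, $u$ and
$v$ have the same distribution. For
$g_u=\eta_{m^*}(\sigma_u)/\eta_m(\sigma_u)$ we have
$\mathbb E_i[(m^*/m)^\gamma g_v/g_u]=x_i^*/x_i$. So Jensen's inequality gives
\[
\log(x_i^*/x_i)\ge\sum_k\mathbb E_i[\gamma_k]\log(m_k^*/m_k).
\]
The divisor axiom gives $x_i\mathbb E_i[\gamma_k]=x_k\mathbb E_k[\gamma_i]$.
The grading gives
$\sum_ir_i\mathbb E_k[\gamma_i]=\mathbb E_k[1+\deg\sigma_u-\deg\sigma_v]=1$.
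Multiplying by $r_ix_i$ and summing over $i$, we obtain
\[
\sum_ir_ix_i\log(x_i^*/x_i)\ge\sum_kx_k\log(m_k^*/m_k).
\]
For general $m$, apply this to $m+\varepsilon\one$ and let $\varepsilon\to0$.
The left side converges, so $m_k=0$ forces $x_k=0$. The corresponding terms on
the right are eventually nonnegative and can be dropped. Finally,
$x_i^{r_i}\ge m_i$ by \eqref{power}.
\end{proof}

For $p\in\bC^s$, put $L_j(p)=\sum_id_{ij}p_i$ and
$\Lambda_i(p)=\prod_jL_j(p)^{d_{ij}}$. For $Q\in\bC^s$, put
\[
\cB_Q=QH(X)\big/\big(q_i-Q_i\Lambda_i(H):1\le i\le s\big),
\]
where $\Lambda_i(H)$ is computed with the quantum product. This is a finite
$\bC[p]$-module, with $p_i$ acting by $H_i\star$.

\begin{lemma}\label{perron}
Let $Q\in\bR_{>0}^s$. There is a unique $p^*=p^*(Q)\in\bR^s_{>0}$ such that
\[
p_i^*=\eta_{m^*}(H_i),\quad\text{where }m_i^*=Q_i\Lambda_i(p^*).
\]
Every character $\chi$ of $\cB_Q$ satisfies $|\chi(H_i)|\le p_i^*$. The
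localization of $\cB_Q$ at $p^*$ is one-dimensional.
\end{lemma}

\begin{proof}
Define $f_i(p)=\eta_m(H_i)$ with $m_k=Q_k\Lambda_k(p)$, and let
$\epsilon=\min_i\rho_i/r_i>0$. If $p\le tp'$ with $t\ge1$, then
$f(p)\le t^{1-\epsilon}f(p')$. So $f$ is a contraction for the sup norm in
logarithmic coordinates, and it has a unique fixed point $p^*$. (This is a
standard argument of nonlinear Perron--Frobenius theory \cite{LN}.) By
\eqref{dominate}, the vector $p=(|\chi(H_i)|)_i$ satisfies $p\le f(p)$. If
$t=\max p_i/p_i^*$ exceeded $1$, we would get $t\le t^{1-\epsilon}$.

The Perron--Frobenius eigenvalue is simple. So $\eta_{m^*}$ is the only
character of $\cB_Q$ over $p^*$, and the finite flat map
$\operatorname{Spec}QH(X)\to\bC^s$ is \'etale there. Near this point,
$\operatorname{Spec}\cB_Q$ is therefore the fixed point scheme of the
holomorphic extension of $f$. It is a reduced point, because the Jacobian of $f$
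at $p^*$ has spectral radius at most $1-\epsilon$.
\end{proof}

We call $p^*(Q)$ the \emph{Perron point}, and we set
$T(Q)=\sum_i\rho_i(p_i^*-w_iQ_i)$.

\section{Proof of the case (i)}

The Koszul complex and Kodaira vanishing show that $Y$ is connected. By
deformation invariance, we may take the equations of $Y$ to be general. In
$QH(Y)=H(Y)[Q]$, where $\deg Q_i=\rho_i$, put $\hH_i=H_i+w_iQ_i$. We regard
$QH(Y)$ as a $\bC[Q,p]$-module, with $p_i$ acting by $\hH_i\star$. Let
$\Sigma(Q)\subset\bC^s$ be the joint spectrum of the operators $\hH_i\star_Q$.
The eigenvalues of $(c_1(Y)\star_Q)$ are the numbers $\sum\rho_i(p_i-w_iQ_i)$
with $p\in\Sigma(Q)$.

We argue by induction on $c$. Let $Z$ be the Fano complete intersection defined
by the first $c-1$ equations, with quantum parameters $Q'_i$ and constants
$w_i'$. Write $L=L_c$ and $d_i=d_{ic}$. Let $\iota:Y\to Z$ be the inclusion,
and let $A=\iota^*H(Z)$.

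\begin{lemma}\label{ambient}
$A[Q]$ is a $\bC[Q,p]$-submodule of $QH(Y)$. It is a quotient of
$QH(Z)\otimes_{\bC[Q',p]}\bC[Q,p]$, where $Q_i'\mapsto Q_iL(p)^{d_i}$.
\end{lemma}

\begin{proof}
For $\phi\in H(Y)[Q,z]$, put
\[
J^Y_\phi=e^{\sum w_iQ_i/z}\,Q^{H/z}\Big(\phi+\sum_{\beta\ne0}Q^\beta\,
\ev_{2*}\Big(\frac{\ev_1^*\phi}{z-\psi_2}\cap
[\overline M_{0,2}(Y,\beta)]^{vir}\Big)\Big),
\]
and define $J^Z_\phi$ and $J^X_\phi$ likewise. With
$\theta_i=Q_i\partial/\partial Q_i$, the quantum differential equation reads
\begin{equation}\label{qde}
z\theta_iJ^Y_\phi=J^Y_{z\theta_i\phi+\hH_i\star\phi}.
\end{equation}
If $\phi\in A$, then $J_\phi^Y$ takes values in $A$
\cite[Proposition 2.4]{Ir}. The converse follows by solving for $\phi$ order by
order in $Q$. Together with \eqref{qde}, this gives the first claim.

Consider the hypergeometric modification
\[
\cL\Big(\sum_\beta Q'^{\,\beta+H/z}\Psi_\beta\Big)
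=\sum_\beta Q^{\beta+H/z}\,\iota^*\Psi_\beta\prod_{n=1}^{L\cdot\beta}(L+nz).
\]
The quantum Lefschetz theorem (\cite[Theorem 2]{CG}, \cite[Theorem 1.1]{Co})
says that this modification of the big $J$-function of $Z$ lies on Givental's
cone of $Y$, up to the usual sign of $z$. The factor $e^{\sum w_i'Q_i'/z}$
commutes with $\cL$, since $w_i'\ne0$ forces $d_i=0$. By induction, $J_1^Z$ is
the iterated modification of $J_1^X=\sum q^{\beta+H/z}J_\beta$. Hence
\begin{equation}\label{ifunction}
\cL(J_1^Z)=\sum_\beta Q^{\beta+H/z}J_\beta|_Y
\prod_{j=1}^c\prod_{n=1}^{L_j\cdot\beta}(L_j+nz).
\end{equation}
By homogeneity this equals $Q^{H/z}(1+\sum w_iQ_i/z+O(z^{-2}))$, so it is
$J_1^Y$.

Differentiating the big $J$-function in the direction $\phi\in H(Z)$ shows that
$\cL(J^Z_\phi)$ is tangent to the cone at this point. Thus
$\cL(J^Z_\phi)=J^Y_{\kappa(\phi)}$, where $\kappa(\phi)\equiv\iota^*\phi$
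modulo $Q$. The element $\kappa(\phi)$ is homogeneous, hence polynomial, and it
lies in $A[Q,z]$. The identities
\[
\cL(\theta_i\Psi)=\theta_i\cL(\Psi),\qquad
\cL(Q_i'\Psi)=Q_i\prod_{n=1}^{d_i}\big(L(z\theta)+nz\big)\cL(\Psi)
\]
extend $\kappa$ to a $\bC[z]$-linear map $H(Z)[Q',z]\to A[Q,z]$. By
\eqref{qde}, its reduction modulo $z$ intertwines $p_i$ with $p_i$, and $Q_i'$
with $Q_iL(p)^{d_i}$. The image generates $A[Q]$ by the graded Nakayama lemma.
\end{proof}

\begin{lemma}\label{primitive}
$L(p)$ acts nilpotently on $QH(Y)/A[Q]$.
\end{lemma}

\begin{proof}
For a curve class $\beta\neq0$ of $X$, put
$\Theta_\beta\xi=\ev_{2*}(\ev_1^*\xi\cap[\overline M_{0,2}(Y,\beta)]^{vir})$.
The operator in question is
\[
(L\cup{})+\sum_\beta(L\cdot\beta)Q^\beta\Theta_\beta+\sum_{i\in I}d_iw_iQ_i .
\]
We have $L\cup\xi=\iota^*\iota_*\xi\in A$. The operator $\Theta_\beta$ lowers
the cohomological degree unless $\beta=\beta_i$ with $i\in I$. So it suffices to
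show that, for $i\in I$ with $d:=d_i\ge1$,
\begin{equation}\label{scalar}
\Theta_{\beta_i}\xi\equiv-w_i\xi\pmod A .
\end{equation}

Let $M$ be the space of lines of class $\beta_i$ in $Z$, and $U\to M$ the
universal line. Since the equations are general, $M$ and the space of lines in
$Y$ are smooth of the expected dimension, and $U_1=\ev^{-1}(Y)\subset U$ is a
smooth divisor. The space $W=U_1\times_MU$ of triples $(\ell,y_1,y_2)$ has maps
$\ev_1:W\to Y$ and $\ev_2:W\to Z$. The lines contained in $Y$ form a locus of
codimension $d$ in $W$. So $\ev_2^{-1}(Y)$ is a divisor, and we can write it as
$\Delta+W'$, where $\Delta\cong U_1$ is the diagonal.

On $W'$, the equation of $Y$ vanishes along the divisor $y_1+y_2$ of $\ell$. It
thus gives a section of the rank $d-1$ bundle $\cK$ with fibres
$H^0(\ell,L(-y_1-y_2))$. The zero scheme of this section is
$\overline M_{0,2}(Y,\beta_i)$, whose class is therefore $e(\cK)\cap[W']$. The
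bundle $\cK$ is defined on all of $W$. Hence the push-forward to $Y$ of
$\ev_1^*\xi\,e(\cK)\cap[\Delta+W']$ equals
$\iota^*\ev_{2*}(\ev_1^*\xi\,e(\cK)\cap[W])$, which lies in $A$. It follows that
\[
\Theta_{\beta_i}\xi\equiv-\xi\cup\ev_*\big(e(\cK|_\Delta)\cap[U_1]\big)\pmod A .
\]
The Chern roots of $\cK|_\Delta$ are $\ev^*L+n\psi$ for $2\le n\le d$, and
$\dim U_1=\dim Y+d-1$. So the last factor is the number
$d!\,\langle\tau_{d-1}(\pt)\rangle^Z_{0,\beta_i}$. It equals $w_i$, by the
formula \eqref{ifunction} for $J_1^Z$.
\end{proof}

For complete intersections in projective space, \eqref{scalar} recovers the
value $-d_1!\cdots d_c!$ computed in \cite{Ke}.

\begin{proposition}\label{rightmost}
{\rm(a)} For $Q\in\bC^s$ and $p\in\Sigma(Q)$, there is a character $\chi$ of
$\cB_Q$ with $\chi(H_i)=p_i$ for all $i$.

{\rm(b)} For $Q\in\bR^s_{>0}$, the number $T(Q)$ is a simple eigenvalue of
$(c_1(Y)\star_Q)$, and all other eigenvalues have smaller real part.
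\end{proposition}

\begin{proof}
Since $1\in A$, the modules $A[Q]$ and $QH(Y)$ have the same annihilator. So
(a) follows from Lemma \ref{ambient} by induction on $c$.

Let $Q>0$. By (a) and Lemma \ref{perron}, every $p\in\Sigma(Q)$ satisfies
$\Re\sum\rho_ip_i\le\sum\rho_ip_i^*$, with equality only for $p=p^*$. All
$L_j(p^*)$ are nonzero. So Lemmas \ref{ambient} and \ref{primitive} show
inductively that $QH(X)\otimes_{\bC[q,p]}\bC[Q,p]\to QH(Y)$ is surjective after
localization at $(Q,p^*)$. By Lemma \ref{perron}, the joint generalized
eigenspace of $p^*$ has dimension at most one. It remains to show that
$p^*\in\Sigma(Q)$.

Let $g_u(q)=\sum g_{u,\beta}q^\beta$ be the $H^0$-component of
$J^X_{\sigma_u}$ at $z=1$, and let $g$ be that of $J_1^X$. Write
$c_1(X)\star\sigma_u=\sum c_u^{v,\gamma}q^\gamma\sigma_v$. Then \eqref{qde}
gives
\[
(c_1(X)\cdot\beta)\,g_{u,\beta}=\sum c_u^{v,\gamma}g_{v,\beta-\gamma}.
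\]
Hence $g_{u,\beta}\ge0$, by induction on $\beta$ and descending induction on
$\deg\sigma_u$. Write $t^rm^*=(t^{r_i}m_i^*)_i$. The functions
$y_u(t)=t^{\dim X-\deg\sigma_u}g_u(t^rm^*)$ satisfy $y'\ge Cy$, where $C$ is
the irreducible nonnegative matrix of $c_1(X)\star$ at $q=m^*$. So
$y(t)\ge e^{(t-1)C}y(1)$ for $t\geq1$, and
\[
\liminf_{t\to\infty}t^{-1}\log g(t^rm^*)\ge\sum r_ip_i^* .
\]
By \eqref{ifunction}, the $H^0$-component of $J_1^Y$ at $z=1$ and at the
parameter $(t^{\rho_i}Q_i)_i$ is
\[
\int_{\bR_{>0}^c}e^{-\sum v_j}\,
g\Big(\big(t^{\rho_i}Q_i\textstyle\prod_jv_j^{d_{ij}}\big)_i\Big)\,dv
\ \ge\ e^{-c-t\sum L_j(p^*)}g(t^rm^*).
\]
Here we restricted the integral to $0\le v_j-tL_j(p^*)\le1$. So this function
of $t$ has exponential growth rate at least $\sum\rho_ip_i^*$. By \eqref{qde},
it is a component of a solution of $y'=(C'+O(1/t))y$, where $C'$ is the matrix
of $\sum\rho_i\hH_i\star_Q$. Hence $C'$ has an eigenvalue of real part at least
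$\sum\rho_ip_i^*$, and $p^*\in\Sigma(Q)$.
\end{proof}

Now assume $I=\emptyset$, and let $Q>0$. Every eigenvalue $\sum\rho_ip_i$ has
modulus at most $T(Q)$. If it equals $\zeta T(Q)$ with $|\zeta|=1$, then
$p=\zeta p^*$, and the character of Proposition \ref{rightmost}(a) has
$\chi(q_i)=\zeta^{r_i-\rho_i}m_i^*$. Applying \eqref{dominate} to
$H_i^{\star r_i}-N_iq_i\succeq0$ gives
\[
|\zeta^{\rho_i}(p_i^*)^{r_i}-N_im_i^*|\le(p_i^*)^{r_i}-N_im_i^* .
\]
So $\zeta^{\rho_i}=1$ for all $i$. The greatest common divisor of the $\rho_i$
divides the Fano index of $Y$. Thus in the case (i), Property $\cO$ holds for
every $Q>0$.

\section{Proof of the cases (ii) and (iii)}

We call the presentation of $Y$ \emph{reduced} if:
\begin{itemize}
\item[(R1)] no factor of $X$ is a quadric of dimension $\ge3$, or
$\Fl(1,n-1;n)$ with $n\ge3$;
\item[(R2)] no $L_j$ is the hyperplane class of a factor $\bP^n$;
\item[(R3)] no $L_j$ is the class $\cO(2)$ of a factor $\bP^2$, or the class
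$\cO(1,1)$ of a factor $\bP^1\times\bP^1$.
\end{itemize}
To achieve (R1), write each such factor as a hypersurface in a projective space
or in $\bP^{n-1}\times\bP^{n-1}$, and lift the equations. To achieve (R2) and
(R3), repeatedly replace the factor by the hypersurface, which is a projective
space. These steps preserve $Y$, the ampleness of $c_1(X)-\sum L_j$ and the
image of $H^2(X,\bR)$ in $H^2(Y,\bR)$. They create no birational index. So we
assume from now on that the presentation is reduced and that $I\ne\emptyset$.
It suffices to prove the following.

\begin{proposition}\label{disc}
Let $b\in\bR_{>0}^s$. Assume that $b=\one$, or that there is no birational
index. Then every eigenvalue $u\ne T(b)$ of $(c_1(Y)\star_b)$ satisfies
$|u|<T(b)$.
\end{proposition}

From now on $p^*=p^*(b)$, and we write $\phi^*=\eta_{m^*}(\phi)$. For $i\in I$,
put
\[
U_i=H_i\star\Lambda_i(H)-w_iq_i,\qquad M_{ij}=L_j-d_{ij}H_i,\qquad
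M_i=\sum_{j:\,d_{ij}>0}M_{ij}.
\]
The maximum principle will need the inequality $p_i^*>2w_ib_i$. The next two
lemmas show that it fails only in one explicit situation.

\begin{lemma}\label{large}
Let $i\in I$. Then $U_i\succeq0$, and $H_i\star U_i\succeq q_iH_k$ for some
$k$. If $i$ is not birational, then $p_i^*>2w_ib_i$.
\end{lemma}

\begin{proof}
Let $r=r_i$ and $D=\prod_jd_{ij}^{d_{ij}}$, so that $DN_i\ge w_i$. We have
$\Lambda_i(H)\succeq D(H_i^{\star(r-1)}+M_i\star H_i^{\star(r-2)})$. So
\eqref{power} gives $U_i\succeq0$, and
\[
H_i\star U_i\succeq DH_i^{r+1}+q_iV,\qquad
V=(DN_i-w_i)H_i+DS_{i,1}+DN_iM_i .
\]
Suppose that $S_{i,1}=M_i=0$. By Lemma \ref{segre}, $F_i$ is then a projective
space and a factor of $X$, and the $L_j$ involving $H_i$ are multiples of
$H_i$. By (R2) and (R3), we get $D>2\prod_jd_{ij}!$. In particular $V\ne0$ in
all cases, which gives the second claim.

Applying $\eta_{m^*}$ yields $p_i^*(p_i^*-w_ib_i)\ge b_iV^*$, strictly if
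$H_i^{r+1}\ne0$. If $F_i$ is not a projective space, then $V\succeq w_iH_i$ by
Lemma \ref{segre}. Moreover $H_i^{r+1}\ne0$, since otherwise $F_i$ would be a
quadric and a factor of $X$, against (R1). If some $d_{ij}\ge2$, then
$DN_i\ge2w_i$. So $V\succeq w_iH_i$, and $V\ne w_iH_i$ by the previous
paragraph. In both cases $p_i^*-w_ib_i>w_ib_i$.
\end{proof}

Put $R=\{i\in I:p_i^*>2w_ib_i\}$ and $E=I\setminus R$. Under the hypothesis of
Proposition \ref{disc}, the set $E$ is empty unless $b=\one$.

\begin{lemma}\label{small}
Let $b=\one$ and $e\in E$. Then $F_e=\bP^1$ is a factor of $X$. The unique
$L_j$ involving $H_e$ is $H_e+H_{k(e)}$ for some $k(e)\notin I$, and
$p_e^*+p^*_{k(e)}>5/2$. Each $k$ equals $k(e)$ for at most $\rho_k$ elements
$e\in E$.
\end{lemma}

\begin{proof}
For every $k$, \eqref{power} gives
\begin{equation}\label{lower}
(p_k^*)^{\rho_k}\ge\prod_j\big(L_j(p^*)/p_k^*\big)^{d_{kj}}\ge1 .
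\end{equation}
So all $m_k^*\ge1$, and \eqref{atleastone} applies. By Lemma \ref{large}, $e$
is birational. Hence $w_e=1$ and $p_e^*\le2$. Since
$m_e^*=\prod_{d_{ej}=1}(p_e^*+M_{ej}^*)$, \eqref{power} gives
\begin{equation}\label{two}
2\ge p_e^*\ge\Big(1+\sum_{n\ge1}2^{-n}S_{e,n}^*\Big)
\prod_{j:\,d_{ej}=1}\Big(1+\frac{M_{ej}^*}2\Big).
\end{equation}
Each factor on the right is $1$ or at least $3/2$. So at most one of them
differs from $1$.

\smallskip
\emph{We first show that $S_{e,1}=0$.} Suppose not. Put $l=\dim F_e$ and
$\nu=\dim G/P_e-l\ge1$. Let $X^0$ be the simple factor of $X$ to which $e$
belongs. If $\nu=1$, then $F_e$ is a divisor of degree one in $G/P_e$. So
$G/P_e=\bP^{l+1}$ and $X^0=\Fl(1,l+1;l+2)$, against (R1). Thus $\nu\ge2$ and
$S_{e,2}^*\ge1$. By \eqref{two}, $S_{e,1}=H_k$ for a single $k\ne e$, and
$p_k^*\le3/2$.

Let $\mathcal D$ be the Dynkin subdiagram of $F_e$. By Lemma \ref{segre}, for
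$k'\ne e$ the coefficient of $H_{k'}$ in $S_{e,1}$ is
$-\sum_\alpha\langle\alpha,\alpha_{k'}^\vee\rangle$. The sum is over the
positive roots $\alpha$ of $\mathcal D$ which involve $\alpha_e$. So $k$ is the
only node adjacent to $\mathcal D$, and its neighbour $e'\in\mathcal D$ occurs
in exactly one such root, with $\langle\alpha_{e'},\alpha_k^\vee\rangle=-1$.
As $F_e$ is a projective space, $\mathcal D$ has type $A$ or $C$ with first
node $e$. In type $C$ of rank $\geq2$, every node occurs in at least two such
roots. Hence $\mathcal D=A_l$, and $e'$ is its last node.

Since $\nu\ge2$, either $k$ has a second neighbour or the edge between $e'$ and
$k$ is multiple. The Chevalley formula
$H_k^2=-\sum_{n\ne k}\langle\alpha_k,\alpha_n^\vee\rangle\sigma_{s_ns_k}$ then
gives $(H_k^2)^*\ge2$, so $p_k^*\ge\sqrt2$. If $\nu\ge3$, this contradicts
\eqref{two}, because $\sqrt2/2+1/4+1/8>1$.

So $\nu=2$. Counting the positive roots which involve $\alpha_e$, we find that
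$X^0$ is one of
\[
\Fl(1,l+1;l+3),\qquad\Fl(1,l+1,l+2;l+3),\qquad Sp_4/B\quad(l=1),
\]
with $r_k=l+2$, $l+1$ and $2$ respectively. We apply \eqref{power} to $H_k$.
\begin{itemize}
\item If $r_k=2$, then $(p_k^*)^2\ge2+1$.
\item If $l\ge2$, then $G/P_k\cong\mathrm{Gr}(2,l+3)$. The Schubert
coefficients of $H_k^4$ have sum $6$ for $l\ge3$. They have sum $5$ for $l=2$,
and then $r_k\le4$ gives an extra quantum term. So $(p_k^*)^4\ge6$.
\item If $X^0=\Fl(1,2;4)$, then $r_k=3$, $(H_k^4)^*\ge2$ and $S_{k,1}=2H_e$.
So $(p_k^*)^4\ge p_k^*+4$.
\end{itemize}
Each of these contradicts $1\le p_k^*\le3/2$.

\smallskip
Thus $S_{e,1}=0$, and $F_e$ is a factor of $X$. By (R2), each of the $r_e-1$
classes $M_{ej}$ in \eqref{two} is nonzero. So $r_e=2$, and $M_e^*\le2$. Every
$H_k$ occurring in $M_e$ has $p_k^*>1$ by \eqref{lower}. Hence $M_e=H_k$ for a
single $k=k(e)$. The relation $H_e^{\star2}=q_e$ gives
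$(p_e^*)^2=p_e^*+p_k^*$. Therefore $p_e^*>3/2$, and
$p_k^*=p_e^*(p_e^*-1)\le p_e^*\le2$. So each $e$ with $k(e)=k$ contributes a
factor $\ge2$ to the product in \eqref{lower}, and there are at most $\rho_k$
of them. Finally, if $k\in I$, then $k\in E$. In that case $F_k=\bP^1$ is also
a factor of $X$, against (R3).
\end{proof}

We now let the parameter vary. For $Q\in\bC^s$ and $p\in\Sigma(Q)$, choose
$\chi$ as in Proposition \ref{rightmost}(a), and put
\begin{gather*}
a_i=|Q_i/b_i|^{1/\rho_i},\qquad h_i=p_i-w_iQ_i,\qquad h_i^*=p_i^*-w_ib_i>0,\\
m_i=|Q_i\Lambda_i(p)|,\qquad x_i=\eta_m(H_i)\ge|p_i| .
\end{gather*}
If $x_i>0$, then $m_i>0$ by Lemma \ref{entropy}, and we define
\[
t_i=\sum_{j:\,d_{ij}>0}d_{ij}\log\frac{L_j(x)}{|L_j(p)|}\ge0,\qquad
\delta_i=x_i\Big(\rho_i\log\frac{x_i}{a_ip_i^*}+t_i\Big).
\]
If $x_i=0$, we set $t_i=\delta_i=0$. Note that $Q_i=0$ implies $x_i=h_i=0$. By
the grading, $\mu\in\bC^\times$ acts on such pairs by
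$(Q_i,p_i)\mapsto(\mu^{\rho_i}Q_i,\mu p_i)$. This action multiplies $a_i$,
$x_i$ and $\delta_i$ by $|\mu|$.

\begin{lemma}\label{basic}
We have $\sum_i\delta_i\le0$. If $i\in I$ and $x_i>0$, then
\begin{equation}\label{circle}
|h_i|+w_i|Q_i|\le x_ie^{t_i},
\end{equation}
with equality if and only if $|\chi(U_i)|=\eta_m(U_i)$.
\end{lemma}

\begin{proof}
For $x_i>0$ we have
\[
\log\frac{m_i}{m_i^*}=\rho_i\log a_i-t_i+\sum_jd_{ij}\log\frac{L_j(x)}{L_j(p^*)} .
\]
With the convention $0\log0=0$, Lemma \ref{entropy} becomes
\[
\sum_i\delta_i+\sum_j\Big(\sum_id_{ij}x_i\log\frac{x_i}{p_i^*}
-L_j(x)\log\frac{L_j(x)}{L_j(p^*)}\Big)\le0 .
\]
Each bracket is nonnegative by the log-sum inequality. For the second claim,
apply \eqref{dominate} to $U_i$, using $\chi(U_i)=\Lambda_i(p)h_i$ and
$\eta_m(U_i)=|\Lambda_i(p)|(x_ie^{t_i}-w_i|Q_i|)$.
\end{proof}

\begin{lemma}\label{rest}
Suppose that $a_i$ has the same value $a$ for all $i\notin R$. Then
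\[
\sum_{i\notin R}\delta_i\ge\sum_{i\notin R}\rho_i(|h_i|-ah_i^*).
\]
If $a=1$ and equality holds, then $|p_k|=p_k^*$ for $k\notin I$, and $p_e/Q_e$
is real and greater than $1$ for $e\in E$.
\end{lemma}

\begin{proof}
Both sides vanish if $a=0$, so by scaling we may assume $a=1$. Let
$K(x,y)=x\log(x/y)-x+y\ge0$ and $K_i=K(x_i,p_i^*)$. Then
$\delta_i=\rho_i(x_i-p_i^*+K_i)+x_it_i$. Put $y_e=1+|h_e|$ for $e\in E$. The
difference of the two sides is
\[
\sum_{k\notin I}\big(\rho_k(x_k-|p_k|)+\rho_kK_k+x_kt_k\big)
+\sum_{e\in E}\big(K_e+x_et_e-(y_e-x_e)\big).
\]
We have $x_kt_k\ge\sum_{k(e)=k}x_kt_e$, and by Lemma \ref{small} this sum has at
most $\rho_k$ terms. So it suffices to show, for $e\in E$ and $k=k(e)$, that
\begin{equation}\label{pair}
K_e+K_k+(x_e+x_k)t_e\ge y_e-x_e,
\end{equation}
with equality only if $x_e=y_e$.

Here $|Q_e|=1$, $x_e=|p_e|$ and $p_e^2=Q_e(p_e+p_k)$. Also
$x_e\le y_e\le x_e+2$. Put $v=x_e+x_k$ and $v^*=p_e^*+p_k^*>5/2$. If $x_e=0$,
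then $p_e+p_k=0$, so $m_k=0$ and $x_k=0$. In this case \eqref{pair} reads
$v^*\ge2$, and it is strict.

Let $x_e>0$, and put $\xi=\sqrt{x_e/y_e}\le1$. Since $|p_k|=|p_e||h_e|$, we
have $v\ge x_ey_e$. Hence $t_e=\log(v/x_e^2)\ge-2\log\xi$. The log-sum
inequality and $K(v,\xi v^*)\ge0$ give
$K_e+K_k\ge K(v,v^*)\ge v^*(1-\xi)+v\log\xi$. So the left side of \eqref{pair}
is at least
\[
v^*(1-\xi)-v\log\xi\ge(v^*+x_ey_e)(1-\xi).
\]
The right side is $(y_e+\sqrt{x_ey_e})(1-\xi)$. Now
$\sqrt{x_ey_e}\le\frac12+\frac12x_ey_e$. Also $y_e\le2+\frac12x_ey_e$: this is
clear if $y_e\le2$, and otherwise it follows from $y_e\le x_e+2$. Thus
$y_e+\sqrt{x_ey_e}<v^*+x_ey_e$. This proves \eqref{pair}, with strict
inequality unless $\xi=1$.

If equality holds in the lemma, then both sides of each \eqref{pair} vanish.
Hence $K_i=0$ for all $i\notin R$, and $x_k=|p_k|$ for $k\notin I$. For
$e\in E$ we get $1+|p_e-Q_e|=|p_e|=p_e^*>1$, which gives the last claim.
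\end{proof}

\begin{proof}[Proof of Proposition \ref{disc}]
\emph{Step 1: the extremal point.} Let $\Omega$ be the set of nonzero
$Q\in\bC^s$ for which $a_i$ has a common value $a$ for all $i\notin R$. On
$\Omega$ we use the test function $\Phi(Q)=\sum_i\rho_ih_i^*a_i>0$. Put
\[
\lambda=\max\Big\{\frac{\Re\sum_i\rho_ih_i}{\Phi(Q)}:\
Q\in\Omega,\ p\in\Sigma(Q)\Big\}.
\]
The maximum exists by scaling and compactness. We have $\lambda\ge1$, since
$\Phi(b)=T(b)$ is an eigenvalue at $b$. We claim that every maximizer $(Q^0,p)$
satisfies
\begin{equation}\label{stationary}
h_i=\lambda a_ih_i^*\qquad\text{for all }i\in R .
\end{equation}

This is clear if $Q_i^0=0$. Otherwise, choose a linear combination of the
operators $H_k\star_Q$ which separates their joint eigenvalues at $Q^0$. Let
$\Pi(Q)$ be its Riesz projector for a small circle around the eigenvalue given
by $p$. It is holomorphic near $Q^0$ and commutes with all $H_k\star_Q$. Put
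\[
f(Q)=\operatorname{tr}\big((c_1(Y)\star_Q)\Pi(Q)\big)/\operatorname{rank}\Pi .
\]
This is an average of eigenvalues. So $\Re f\le\lambda\Phi$ on $\Omega$ near
$Q^0$, with equality at $Q^0$. The divisor axiom and the grading give
\[
\theta_i(c_1(Y)\star_Q)=\sum_k\rho_k\theta_k(H_i\star_Q)
=(H_i\star_Q)+[H_i\star_Q,\deg],
\]
where $\deg$ is the degree operator on $H(Y)$. The product of this commutator
with $\Pi$ has trace zero. So does $(c_1(Y)\star_Q)\,\theta_i\Pi$, because
$\theta_i\Pi$ is block off-diagonal with respect to $\Pi$. Hence
$\theta_if(Q^0)=h_i$. As $i\in R$, we can replace $Q_i^0$ by
$e^\varepsilon Q_i^0$ for any small $\varepsilon\in\bC$ without leaving
$\Omega$. The first-order condition is
$\Re(\varepsilon h_i)=\lambda a_ih_i^*\Re\varepsilon$, which is
\eqref{stationary}.

\smallskip
\emph{Step 2: $\lambda=1$.} Let $i\in R$ with $a_i>0$. By \eqref{stationary},
$x_i\ge|p_i|\ge a_i(\lambda h_i^*-w_ib_i)>0$. So \eqref{circle} gives
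\[
\delta_i\ge x_i\log\frac{\lambda h_i^*+w_ib_i}{p_i^*}.
\]
Subtracting \eqref{stationary} from $\Re\sum\rho_ih_i=\lambda\Phi$ gives
$\Re\sum_{i\notin R}\rho_ih_i=\lambda a\sum_{i\notin R}\rho_ih_i^*$. Lemmas
\ref{basic} and \ref{rest} now yield
\begin{equation}\label{chain}
0\ge\sum_i\delta_i\ge\sum_{i\in R,\ a_i>0}x_i\log
\frac{\lambda h_i^*+w_ib_i}{p_i^*}+(\lambda-1)\,a\sum_{i\notin R}\rho_ih_i^* .
\end{equation}
Since $Q^0\ne0$, the right side is positive if $\lambda>1$. Hence $\lambda=1$.

Let $u=\zeta|u|$ be an eigenvalue at $b$, with $|\zeta|=1$. Then $|u|$ is an
eigenvalue at $(\zeta^{-\rho_i}b_i)_i\in\Omega$, where $\Phi$ equals $T(b)$.
Therefore $|u|\le T(b)$.

\smallskip
\emph{Step 3: equality.} Suppose that $p\in\Sigma(b)$ gives the eigenvalue
$\zeta T(b)$, where $|\zeta|=1$ and $\zeta\ne1$. After complex conjugation, we
may assume $\vartheta=\arg\zeta\in(0,\pi]$. Acting by $\zeta^{-1}$ on $(b,p)$
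produces a maximizer with all $a_i=1$. Every inequality used in \eqref{chain}
is then an equality. In terms of $(b,p)$, this says that $h_i=\zeta h_i^*$ and
$|\chi(U_i)|=\eta_m(U_i)$ for $i\in R$, that $h_i=\zeta|h_i|$ for $i\notin R$,
and that equality holds in Lemma \ref{rest}. An element $e\in E$ would have
$h_e>0$, forcing $\zeta=1$. So $R=I$, and
\[
p_k=w_kb_k+\zeta h_k^*\qquad\text{for all }k.
\]
As $h_k^*>w_kb_k$, every $p_k$ is nonzero, with $\arg p_k\in(0,\vartheta]$. If
$\vartheta=\pi$, all the $p_k$ are negative. In either case all $L_j(p)\ne0$,
so $m>0$.

We finish with the equality argument from Wielandt's proof of the
Perron--Frobenius theorem. Fix $i\in I$, and write
$U_i\star\sigma_u=\sum c_u^{v,\gamma}q^\gamma\sigma_v$. Then
\begin{equation}\label{triangle}
\eta_m(U_i)\,|\chi(\sigma_u)|
=\Big|\sum c_u^{v,\gamma}\chi(q^\gamma\sigma_v)\Big|
\le\sum c_u^{v,\gamma}m^\gamma|\chi(\sigma_v)| .
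\end{equation}
Multiply by $\eta_m(\sigma^u)>0$ and sum over $u$. By the Frobenius property,
the two sides give the same total. So \eqref{triangle} is an equality for every
$u$, and each nonzero term of the middle sum has the same argument as that sum.
Take $\sigma_u=H_i$, and the term $q_iH_k$ provided by Lemma \ref{large}. Since
$\chi(U_i)=\zeta\chi(q_i)h_i^*/b_i$, we get
\[
\arg p_k\equiv\vartheta+\arg p_i\pmod{2\pi}.
\]
But $0<\vartheta+\arg p_i-\arg p_k<2\vartheta\le2\pi$, a contradiction.
\end{proof}

Propositions \ref{rightmost} and \ref{disc} give Property $\cO$ for all $Q>0$ in
the case (ii), and for $Q=\one$ in the case (iii). Theorem \ref{main} is proved.

\section{Property $\cO$ for positive quantum parameters}

It was observed in \cite{GHIKLS} that the spectrum near the boundary of the
K\"ahler moduli space reflects extremal contractions. Theorem \ref{global}
makes this precise for complete intersections.

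Fix $i$. Let $Y'\subset X_i$ be defined by the equations with $d_{ij}=0$, and
let $n$ be the number of the other equations. Then $n\le r_i-1\le\dim F_i$. So
$Y$ maps onto $Y'$, the variety $Y'$ is smooth, and
$\dim Y-\dim Y'=\dim F_i-n$. This number is zero exactly when $i$ is
birational, and then the fibres of $Y\to Y'$ are linear spaces. Thus $\pi_i$
maps $Y$ birationally onto its image if and only if $i$ is birational. In that
case Lemma \ref{segre} gives
\[
c_1(X_i)-\sum_{d_{ij}=0}L_j=\sum_{k\ne i}\rho_kH_k+S_{i,1}+M_i ,
\]
which is ample on $X_i$. This justifies the remark before Theorem \ref{global}.

\begin{proof}[Proof of Theorem \ref{global}]
If there is no birational index, we are in the case (i) or (ii), and the claim
was proved above.

Let $i$ be birational, and write $r=r_i$. By hypothesis $Y\to Y'$ is not an
isomorphism, so $\dim H(Y)>\dim H(Y')$. Let $Q^0$ be the $i$-th unit vector,
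and let $Z_0=\pi_i^{-1}(Y')$, a $\bP^{r-1}$-bundle over $Y'$. Set all quantum
parameters of $Z_0$ except the $i$-th equal to zero. Then only curves in the
fibres contribute. The quantum ring becomes the polynomial ring $H(Y')[H_i]$,
in which the $i$-th parameter is congruent to $H_i^{\star r}$ modulo the
nilpotent ideal generated by $H^{>0}(Y')$.

Apply Lemma \ref{ambient} to the $r-1$ equations of $Y$ in $Z_0$. It shows that
every $p\in\Sigma(Q^0)$ has $p_k=0$ for $k\ne i$, and $p_i^r=p_i^{r-1}$. So the
spectrum of $(c_1(Y)\star_{Q^0})$ is contained in $\{0,-1\}$, and the eigenvalue
$0$ corresponds to $p_i=1$. At that point the $r-1$ equations have $L_j(p)=1$.
Moreover $1$ is a simple root of $p_i^r-p_i^{r-1}$. By Lemmas \ref{ambient} and
\ref{primitive}, the multiplicity of the eigenvalue $0$ is therefore at most
$\dim H(Y')$. Hence $-1$ is an eigenvalue.

For $Q>0$ close to $Q^0$, the spectral radius is thus close to $1$, while every
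eigenvalue is close to $0$ or $-1$. So the spectral radius is not an eigenvalue,
and Property $\cO$ fails.
\end{proof}

\end{document}
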